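\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbb{T}^0}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Jt}{\tilde{J}^{(p)}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
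\DeclareMathOperator*{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Even twists of the Eisenstein quotient]{On even quadratic twists of the Eisenstein quotient and Dedekind sums in $K_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N,p\geq 5$ be primes, with $p$ dividing $N-1$ exactly once. Lecouturier and Wang proved a modulo $p$ form of the Birch and Swinnerton-Dyer conjecture for even quadratic twists of Mazur's $p$-Eisenstein quotient of $J_0(N)$. We give a short proof of their theorem which uses neither the known cases of Sharifi's conjecture nor Waldspurger's formula. It also covers discriminants divisible by $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

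Fix two primes $N,p\geq 5$ with $p\mid N-1$ and $p^2\nmid N-1$. Let $\T$ be the Hecke algebra of $S_2(\Gamma_0(N))$ over $\Z$. Its \emph{Eisenstein ideal} $I$ is generated by $U_N-1$ and by the operators
$$\eta_\ell=T_\ell-\ell-1 \qquad (\ell\neq N \text{ prime}).$$
The ideal $\fP=I+(p)$ is maximal. We write $\T_{\fP}$ for the completion of $\T$ at $\fP$, and $M_{\fP}=M\otimes_{\T}\T_{\fP}$ for any $\T$-module $M$. If $\gamma_{\fP}$ denotes the kernel of $\T\to\T_{\fP}$, the \emph{$p$-Eisenstein quotient} of Mazur \cite{Mazur77} is
$$\Jt=J_0(N)/\gamma_{\fP}J_0(N).$$

Let $K$ be a quadratic field of discriminant $D$ prime to $N$, with character $\chi_D$ and class number $h(K)$. Let $\Jt_D$ be the twist of $\Jt$ by $K$. Up to an elementary factor, the twisted value $L(f,\chi_D,1)$ of a cusp form $f$ is its integral along the cycle
$$\Theta_D=\sum_{a\in(\Z/D\Z)^\times}\chi_D(a)\cdot\{0,\tfrac aD\}\in H_1(X_0(N),\Z).$$
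The image of $\Theta_D$ in $H_1(X_0(N),\Z)_{\fP}$ is Mazur's universal special value $\Lambda(U_{\fP},\chi_D)$. For $D<0$, Mazur \cite{Mazur79} related its divisibility by $I$ to $h(K)$ and to the Selmer group of $\Jt_D$. The case $D>0$ lies one power of $I$ deeper. It was settled by Lecouturier and Wang, whose main theorem \cite[Theorem 1.3]{LW} is the following.

\begin{thm}\label{main}
Suppose that $K$ is real and that $N$ splits in $K$. Then $\Lambda(U_{\fP},\chi_D)$ belongs to $I\cdot H_1(X_0(N),\Z)^+_{\fP}$. It belongs to $I^2\cdot H_1(X_0(N),\Z)^+_{\fP}$ if and only if $\Jt_D(\Q)$ has positive rank or $\Sh(\Jt_D/\Q)_{\fP}\neq0$.
\end{thm}

They obtain it from a sharper statement \cite[Theorem 1.7]{LW}.

\begin{thm}\label{main_bis}
Suppose that $K$ is real, with fundamental unit $u(K)$, and that $N$ splits in $K$. The following conditions are equivalent.
\begin{enumerate}
\item $\Lambda(U_{\fP},\chi_D)\in I^2\cdot H_1(X_0(N),\Z)^+_{\fP}$.
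\item $u(K)^{h(K)}$ is a $p$th power modulo one (equivalently, each) prime of $K$ above $N$.
\item $\Sel_p(\Jt_D/\Q)_{\fP}\neq0$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of both theorems. They are stated in \cite{LW} for $p\nmid D$, an assumption which we shall not need. As in \cite{Mazur79} and \cite{LW}, there are two steps.

\begin{itemize}
\item Step 1: the equivalence of (1) and (2). Two proofs are known. The one in \cite{LW} uses Sharifi's map from modular symbols to $K_2$ at levels $N$ and $ND$. It rests on the Eisenstein property of this map \cite{SV}, on its behaviour under change of level \cite{LWlevel}, and on the structural results of \cite{LWsharifi}. The other, due to Lecouturier \cite{LecHV} and extended by Lecouturier and Maire \cite{LM}, rests on Popa's explicit version \cite{Popa} of Waldspurger's formula.

We replace these inputs by two direct computations with the ``Dedekind sum''
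$$S\Big(\frac mn\Big)=\Tr_{x^n=1,\ x\neq1}\Big\langle 1-x,\ \frac{1-\zeta_Nx^m}{1-\zeta_N}\Big\rangle\in K_2(\Q(\zeta_N))\otimes\Z_p .$$
Its transformation law under $\Gamma_0(N)$ is Weil reciprocity for three binomials on $\mathbf{P}^1$. Its behaviour under $T_\ell$ is the factorization of $1-X^\ell$. Since $S$ is given by a closed formula in the cusp $\frac mn$, it can be evaluated on $\Theta_D$ as it stands, without Manin symbols or a change of level.

\item Step 2: the equivalence of (2) and (3). In \cite{LW} the local Kummer images at $N$ are described by means of the Galois representation modulo $I^2$. The resulting linear systems are then solved case by case, according to the rank of $\T_{\fP}$ and the class group of $K$. We keep only the minus part for $\Gal(K/\Q)$. It is then enough to know that the Kummer image at $N$ meets the cohomology of the Shimura subgroup trivially, and no case distinction remains.
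\end{itemize}

Apart from standard facts on number fields, Milnor $K$-theory and abelian varieties, the proof uses only Mazur's paper \cite{Mazur77} and Tate's description \cite{Tate} of $K_2$ of a number field. Both are also used in \cite{LW}.

Several of the ideas below come from earlier work. That $K_2(\Q(\zeta_N))$ sees modular symbols modulo $I^2$ is the insight of \cite{LWsharifi}. The descent argument in Lemma \ref{lem_lambda} and the use of Hilbert 90 in Proposition \ref{prop_value} are adapted from \cite[\S6]{LW}; we prove both in full. The map from modular symbols to Steinberg symbols of cyclotomic units is due to Busuioc \cite{Busuioc} and Sharifi \cite{Sharifi}. Its Eisenstein property was established by Fukaya--Kato \cite{FK}, Sharifi--Venkatesh \cite{SV} and Xu \cite{Xu}. The last two papers specialize a cocycle, or a modular symbol, with values in $K_2$ of the function field of $\mathbf{G}_m^2$. The sum $S$ is modelled on their construction, with one endpoint at the cusp $\infty$ and the singular term regularized. Thus the existence of such a cocycle is not new; the gain lies in the closed formula and the short proofs it allows. Reciprocity for $K_3$ of an elliptic function field was used to prove Manin relations by Goncharov \cite{Goncharov} and by Busuioc--Park--Patashnick--Stevens \cite{BPPS}. Propositions \ref{prop_reciprocity} and \ref{prop_hecke} imitate Rademacher's three-term relation and Dedekind's identity for the classical sums \cite{RG}. The homomorphism $\beta$ of Section \ref{sec_congruence} is a higher Eisenstein element in the sense of \cite{LecHigher}. Finally, descent by flat cohomology is Mazur's method, and the link between (2) and the ray class group modulo $N$ also appears in \cite[\S1.1]{LM}.

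The paper is organized as follows. Sections \ref{sec_notation} and \ref{sec_symbols} fix the notation and recall what we need about modular symbols. Section \ref{sec_dedekind} studies the sum $S$. Step 1 is completed in Section \ref{sec_congruence}, and Step 2 in Section \ref{sec_selmer}.

\section{Notation}\label{sec_notation}

Let $g$ be a generator of $(\Z/N\Z)^\times$, and let $\log:(\Z/N\Z)^\times\to\Z/p\Z$ be the homomorphism with $\log(g)=1$. Let $\zeta=\zeta_N$ be a primitive $N$th root of unity and $F=\Q(\zeta)$. We write $\sigma_d$ for the automorphism $\zeta\mapsto\zeta^d$ of $F$, and $\sigma=\sigma_g$. For $n\neq0$, the set of solutions of $x^n=1$ in $\overline{\Q}\subset\mathbf{C}$ is $\mu_n$, and $\mu_n'=\mu_n\setminus\{1\}$. The absolute Galois group of a field $E$ is $G_E$.

From now on $K$ is real and $N\cO_K=\fN_1\fN_2$ is split. We abbreviate $\chi=\chi_D$, $h=h(K)$ and $u=u(K)$, and we take $u>1$. Let $\log_i$ denote reduction modulo $\fN_i$ followed by $\log$. Since $u$ has norm $\pm1$, we have $\log_2(u)=-\log_1(u)$. Condition (2) of Theorem \ref{main_bis} therefore reads
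$$h\cdot\log_1(u)=0\quad\text{in }\Z/p\Z .$$

\section{The Eisenstein ideal and modular symbols}\label{sec_symbols}

Let $H=H_1(X_0(N),\Z_p)$, and let $H^+$ be the part fixed by complex conjugation. The orbit of the cusp $0$ under $\Gamma_0(N)$ is the set $\Z_{(N)}$ of rationals with denominator prime to $N$. For $r=\frac mn\in\Z_{(N)}$ in lowest terms, put $\alpha(r)=\log(n)$. If $\gamma=\smat{a&b\\c&d}\in\Gamma_0(N)$, then
\begin{equation}\label{eq_alpha}
\alpha(\gamma r)=\alpha(\gamma0)+\alpha(r),\qquad \alpha(\gamma 0)=\log(d).
\end{equation}

The map $\gamma\mapsto\{0,\gamma0\}$ identifies $H_1(X_0(N),\Z)$ with the quotient of $\Gamma_0(N)^{\mathrm{ab}}$ by the classes of the elements of finite order, of $\smat{1&1\\0&1}$ and of $\smat{1&0\\N&1}$ \cite[Proposition 1.4]{Manin}. Since $p\geq5$, this gives the following.

\begin{lem}\label{lem_manin}
Let $\phi$ be a function from $\Z_{(N)}$ to a $p$-primary abelian group. Suppose that $\phi(1)=0$ and that $\phi(\gamma r)=\phi(\gamma0)+\phi(r)$ for all $\gamma\in\Gamma_0(N)$ and $r\in\Z_{(N)}$. Then $\{0,r\}\mapsto\phi(r)$ defines a $\Z_p$-linear map on $H$, again denoted by $\phi$.
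\end{lem}

For any function $\phi$ from $\Z_{(N)}$ to an abelian group and any prime $\ell\neq N$, put
$$(\eta_\ell\phi)(r)=\sum_{j=0}^{\ell-1}\phi\Big(\frac{r+j}\ell\Big)+\phi(\ell r)-(\ell+1)\phi(r).$$
In the situation of the lemma, the definition of $T_\ell$ gives
\begin{equation}\label{eq_hecke_symbols}
\phi(\eta_\ell\{0,r\})=(\eta_\ell\phi)(r)-(\eta_\ell\phi)(0).
\end{equation}

Fix a prime $\ell_0\nmid Np$ with $(\ell_0-1)\log(\ell_0)\neq0$, and let $\eta=\eta_{\ell_0}$. We shall use two results of Mazur.
\begin{itemize}
\item[(M1)] The ring $\T_{\fP}$ is a discrete valuation ring, with maximal ideal $I\T_{\fP}=\eta\T_{\fP}$ \cite[II.9.7, II.16.6, II.18.10, II.19.1]{Mazur77}.
\item[(M2)] The map $\alpha$ induces an isomorphism $H^+/IH^+\simeq\Z/p\Z$ \cite[II.18.8]{Mazur77}.
\end{itemize}
Recall also that the $\eta_\ell$ alone generate $I\otimes\Z_p$. Indeed, a weight two cusp form modulo $p$ whose expansion is a series in $q^N$ comes from level one \cite[II.5.9]{Mazur77}, so it is zero. By duality, the $T_\ell$ with $\ell\neq N$ generate the algebra $\T\otimes\Z_p$. Its quotient by the $\eta_\ell$ is thus a quotient of $\Z_p$. There $U_N^2=1$ and $U_N\equiv1$ modulo $p$, so $U_N=1$.

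The only maximal ideal containing $I$ and $p$ is $\fP$. Hence $\Lambda(U_{\fP},\chi_D)$ lies in $I^k\cdot H_1(X_0(N),\Z)^+_{\fP}$ if and only if $\Theta_D\in I^kH^+$. Since $\alpha(\Theta_D)=\sum_a\chi(a)\log(D)=0$, (M2) gives Mazur's observation that
\begin{equation}\label{eq_trivial}
\Theta_D\in IH^+ .
\end{equation}
This is the first assertion of Theorem \ref{main}.

\section{Dedekind sums in $K_2$}\label{sec_dedekind}

\subsection{Background on $K_2$}
For a number field $E$, let $\cK(E)=K_2(E)\otimes\Z_p$, written additively. We denote Milnor symbols by angle brackets. Because $2N$ is invertible in $\Z_p$, symbols are alternating, and a symbol with an entry in $\mu_{2N}$ is zero.

Let $Z\subset\overline{\Q}$ be a finite $G_F$-stable set, and let $f_1,f_2:Z\to\overline{\Q}^\times$ be $G_F$-equivariant. We put
$$\Tr_{x\in Z}\langle f_1(x),f_2(x)\rangle=\sum_{x\in G_F\backslash Z}\Norm_{F(x)/F}\langle f_1(x),f_2(x)\rangle\in\cK(F).$$
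We need three standard properties of norms in Milnor $K$-theory (\cite{BT}, \cite[\S\S7.3--7.4]{GS}).
\begin{itemize}
\item[(K1)] \emph{Projection formula.} If $\pi:Z\to Z'$ is equivariant and $f_2$ is defined on $Z'$, then
$$\Tr_{x\in Z}\langle f_1(x),f_2(\pi x)\rangle=\Tr_{z\in Z'}\Big\langle\prod_{\pi x=z}f_1(x),\ f_2(z)\Big\rangle .$$
\item[(K2)] \emph{Tame symbols.} Define $\partial:\cK(E)\to\Z/p\Z$ by
$$\partial\langle a,b\rangle=\sum_{v\mid N}\log\Norm_{\mathbf{F}_v/\mathbf{F}_N}\big(a^{v(b)}b^{-v(a)}\bmod v\big),$$
where $\mathbf{F}_v$ is the residue field of $v$. Then $\partial\circ\Norm_{E'/E}=\partial$ for every finite extension $E'/E$.
\item[(K3)] \emph{Weil reciprocity.} For $\xi\in K_3^M(F(t))$ we have
$$\sum_P\Norm_{F(P)/F}\res_P(\xi)=0,$$
where $P$ runs over the closed points of $\mathbf{P}^1_F$. The residue is characterized by $\res_P\langle f_1,f_2,f_3\rangle=\ord_P(f_1)\langle f_2(P),f_3(P)\rangle$ when $f_2$ and $f_3$ are units at $P$.
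\end{itemize}

\subsection{Definition of the sum}
For integers $m,n$ with $N\nmid n$, define $S(m,n)\in\cK(F)$ by
\begin{equation}\label{eq_def_S}
S(m,n)=\Tr_{x\in\mu_n'}\Big\langle1-x,\frac{1-\zeta x^m}{1-\zeta}\Big\rangle
=\Tr_{x\in\mu_n'}\langle1-x,1-\zeta x^m\rangle-\langle n,1-\zeta\rangle .
\end{equation}
The two expressions agree by (K1), since $\prod_{x\in\mu_n'}(1-x)=|n|$. Applying $\sigma_d$ to $S(m,n)$ amounts to replacing $\zeta$ by $\zeta^d$.

Suppose that $\gcd(m,n)=1$. Let $x\in\mu_n'$ and $y=\zeta x^m$. Then $x$ is a power of $y$, and $y$ is a power of $x$ up to $\mu_N$. The Steinberg relation gives $\langle-x,1-y\rangle=\langle1-x,-y\rangle=0$, that is,
\begin{equation}\label{eq_inversion}
\langle1-x^{-1},1-y\rangle=\langle1-x,1-y\rangle=\langle1-x,1-y^{-1}\rangle .
\end{equation}
The same holds with any conjugate of $\zeta$ in place of $\zeta$.

\begin{lem}\label{lem_S}
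The element $S(m,n)$ depends only on $r=\frac mn\in\Z_{(N)}$. Denoting it by $S(r)$, we have
$$S(0)=0,\qquad S(r+1)=S(r)=\sigma_{-1}S(r),\qquad \partial S(r)=-\alpha(r).$$
\end{lem}

\begin{proof}
Let $k\geq1$ be prime to $N$. Apply (K1) to the map $x\mapsto z=x^k$ and to the first expression for $S(km,kn)$. For $z\neq1$ we have $\prod_{x^k=z}(1-x)=1-z$, and for $z=1$ the second entry of the symbol is $1$. Hence $S(km,kn)=S(m,n)$.

Now let $\gcd(m,n)=1$. The first equality of (\ref{eq_inversion}) gives $S(-m,n)=S(m,n)$, and the second gives $\sigma_{-1}S(-m,n)=S(m,n)$. Clearly $S(m,-n)=S(m+n,n)=S(m,n)$ and $S(0,1)=0$. Finally, $1-x$ and $1-\zeta x^m$ are units above $N$ for $x\in\mu_n'$. So (K2) gives $\partial S(m,n)=-\partial\langle n,1-\zeta\rangle=-\log(n)$.
\end{proof}

\subsection{The reciprocity law and the Hecke relation}

\begin{prop}\label{prop_reciprocity}
For $\gamma=\smat{a&b\\c&d}\in\Gamma_0(N)$ and $r\in\Z_{(N)}$, we have
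$$S(\gamma r)=S(\gamma0)+\sigma_dS(r).$$
\end{prop}

\begin{proof}
We must show that $S(\gamma r)-\sigma_dS(r)$ is independent of $r$. The matrices with this property form a subgroup, which contains those with $c=0$ by Lemma \ref{lem_S}.

It is enough to treat $c=N$, because the matrices with $c\in\{0,N\}$ generate $\Gamma_0(N)$. Indeed, if $c=Nc'\neq0$, there is an integer $k$ prime to $N$ with $|a+kc'|<|c'|$: take $k=-a/c'$ if $c'=\pm1$, and otherwise one of the two integers adjacent to $-a/c'$. Multiplying $\gamma$ on the left by a matrix with bottom row $(N,k)$ then decreases $|c|$.

So let $c=N$. Write $r=\frac mn$ in lowest terms, and $\gamma r=\frac{m'}{n'}$ with $m'=am+bn$ and
$$n'=Nm+dn,\qquad\text{so that}\qquad n=an'-Nm'.$$
The integers $N,n,n'$ are pairwise coprime. Let $\omega\in\mu_N$ satisfy $\omega^{n'}=\zeta^{-1}$; then $\omega^n=\zeta^{-a}$. We apply (K3) to
$$\xi=\langle f_1,f_2,f_3\rangle=\langle1-t^n,\ 1-t^N,\ 1-\zeta t^{n'}\rangle .$$
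At $0$ and at $\infty$, each $f_i$ is a power of $t$ times a unit whose value lies in $\mu_{2N}$, so the residues there vanish. Elsewhere $f_1$, $f_2$, $f_3$ have no poles, and have simple zeros on $\mu_n$, $\mu_N$, $\omega\mu_{n'}$ respectively. The only zeros shared by two of them are $1$ and $\omega$.

\begin{itemize}
\item \emph{The points of $\mu_n$.} At $t\in\mu_n'$ put $x=t^N$. Then $t^{n'}=x^m$, and the residue is $\langle1-x,1-\zeta x^m\rangle$. At $t=1$, the residue of $\xi=\langle f_1,f_2/f_1,f_3\rangle$ is $\langle N/n,1-\zeta\rangle$. By (\ref{eq_def_S}), these points contribute
$$S(r)+\langle N,1-\zeta\rangle .$$

\item \emph{The points of $\omega\mu_{n'}$.} At $t\in\omega\mu_{n'}'$ put $x=t^N\in\mu'_{n'}$. Then $t^n=\zeta^{-a}x^{-m'}$, and the residue is $-\langle1-x,1-\zeta^{-a}x^{-m'}\rangle$. At $t=\omega$, the residue of $\xi=-\langle f_3,f_2/f_3,f_1\rangle$ is $-\langle N/n',1-\zeta^{-a}\rangle$. By (\ref{eq_def_S}) and (\ref{eq_inversion}), these points contribute
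$$-\sigma_aS(\gamma r)-\langle N,1-\zeta^a\rangle .$$

\item \emph{The other points of $\mu_N$.} Put $z=t^n$, so that $t^{n'}=z^d$. These points contribute
$$-\sum_{z\in\mu_N\setminus\{1,\zeta^{-a}\}}\langle1-z,1-\zeta z^d\rangle .$$
\end{itemize}
The three contributions add up to zero. Hence $\sigma_aS(\gamma r)-S(r)$ is independent of $r$, and it remains to apply $\sigma_d=\sigma_a^{-1}$.
\end{proof}

\begin{prop}\label{prop_hecke}
Let $\ell\neq N$ be a prime and $e=(1-\zeta^\ell)/(1-\zeta)^\ell$. For $r\in\Z_{(N)}$, we have
$$(\eta_\ell S)(r)=(\sigma_\ell-1)\big(S(r)-S(\ell r)\big)+\langle\ell,e\rangle .$$
\end{prop}

\begin{proof}
Write $r=\frac mn$. Then $\sum_{j=0}^{\ell-1}S(m+jn,\ell n)=\Tr_{x\in\mu_{\ell n}'}\langle1-x,Q(x)\rangle$, where
$$Q(x)=\prod_{j=0}^{\ell-1}\frac{1-\zeta x^{m+jn}}{1-\zeta}=
\begin{cases}
\Big(\dfrac{1-\zeta x^m}{1-\zeta}\Big)^{\ell}&\text{if }x^n=1,\\[3mm]
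\dfrac{1-\zeta^\ell x^{\ell m}}{1-\zeta^\ell}\cdot e&\text{if }x^n\neq1.
\end{cases}$$
The product of the $1-x$ over $\mu_{\ell n}\setminus\mu_n$ is $\ell$. The sum is therefore
$$\ell S(m,n)+\sigma_\ell\big(S(\ell m,\ell n)-S(\ell m,n)\big)+\langle\ell,e\rangle .$$
Adding $S(\ell r)-(\ell+1)S(r)$ gives the result.
\end{proof}

\section{Congruence formula for the $L$-value}\label{sec_congruence}

In this section we turn $S$ into a linear form on $H$ which detects $IH^+/I^2H^+$, and we evaluate it on $\Theta_D$. We regard $\Z/p\Z$ as a subgroup of the divisible group $\Q_p/p\Z_p$.

\begin{lem}\label{lem_lambda}
There is a homomorphism $\lambda:\cK(F)\to\Q_p/p\Z_p$ such that
$$\lambda\big((\sigma_d-1)x\big)=\log(d)\cdot\partial x$$
for all $x\in\cK(F)$ and $d\in(\Z/N\Z)^\times$.
\end{lem}

\begin{proof}
We first show that $\sigma x=x$ implies $\partial x=0$. Let $F^+$ be the maximal real subfield of $F$. Such an $x$ is the image of the Galois invariant element $\frac12\Norm_{F/F^+}(x)$ of $\cK(F^+)$.

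Let $W=\Q_p/\Z_p(2)$. For a number field $E$ with $r_2$ complex places, Tate proved that $\cK(E)$ is naturally the quotient of $H^1(E,W)$ by its maximal divisible subgroup, and that this subgroup has corank $r_2$ \cite[Theorems 5.4 and 6.5]{Tate}. Thus $\cK(E)=H^1(E,W)$ for $E=\Q$ and $E=F^+$. We have $H^0(F^+,W)=0$, since $p\geq5$ and $F^+\cap\Q(\mu_p)=\Q$. By inflation and restriction, $x$ comes from $\cK(\Q)$. But $N$ has ramification index $N-1$ in $F$, so $\partial$ vanishes on the image of $\cK(\Q)$.

It follows that $(\sigma-1)x\mapsto\partial x$ is a well-defined homomorphism on $(\sigma-1)\cK(F)$. Let $\lambda$ be any extension of it to $\cK(F)$. The formula for $d=g^k$ follows from $\sigma^k-1=(\sigma-1)(1+\dots+\sigma^{k-1})$ and $\partial\circ\sigma=\partial$.
\end{proof}

Fix such a $\lambda$. For $r\in\Z_{(N)}$, put
$$\beta(r)=\lambda(S(r))+\tfrac12\alpha(r)^2,$$
the second term being computed in the ring $\Z/p\Z$.

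\begin{prop}\label{prop_beta}
The rule $\{0,r\}\mapsto\beta(r)$ defines a linear map on $H$. For every prime $\ell\neq N$ and every $x\in H$, we have
\begin{equation}\label{eq_higher}
\beta(\eta_\ell x)=(\ell-1)\log(\ell)\cdot\alpha(x).
\end{equation}
Consequently, $\beta$ induces an isomorphism $IH^+/I^2H^+\simeq\Z/p\Z$.
\end{prop}

\begin{proof}
Proposition \ref{prop_reciprocity} and Lemmas \ref{lem_S} and \ref{lem_lambda} give
$$\lambda(S(\gamma r))=\lambda(S(\gamma0))+\lambda(S(r))-\alpha(\gamma0)\alpha(r).$$
By (\ref{eq_alpha}), the last term cancels the cross term of $\frac12\alpha(\gamma r)^2$. So $\beta(\gamma r)=\beta(\gamma0)+\beta(r)$. Since $\beta(1)=0$, Lemma \ref{lem_manin} applies.

It suffices to prove (\ref{eq_higher}) for $x=\{0,r\}$ with $r=\gamma0$. After replacing $\gamma$ by $\gamma\smat{1&1\\0&1}$ if necessary, we may assume that the denominator $n$ of $r$ is prime to $\ell$. Then $\partial S(r)=\partial S(\ell r)$, so Proposition \ref{prop_hecke} gives $\lambda((\eta_\ell S)(r))=\lambda(\langle\ell,e\rangle)$. Among the $\ell+1$ numbers $\frac{r+j}\ell$ and $\ell r$, two have denominator $n$ and the others have denominator $\ell n$. Hence
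$$(\eta_\ell\beta)(r)=\lambda(\langle\ell,e\rangle)+\tfrac12(\ell-1)\big((\alpha(r)+\log\ell)^2-\alpha(r)^2\big).$$
Subtracting the same formula for $r=0$ and using (\ref{eq_hecke_symbols}), we get (\ref{eq_higher}).

The $\eta_\ell$ generate $I\otimes\Z_p$ and $\alpha$ kills $IH^+$, so $\beta$ kills $I^2H^+$. By (M1), multiplication by $\eta$ maps $H^+/IH^+$ onto $IH^+/I^2H^+$. By (\ref{eq_higher}) and (M2), its composite with $\beta$ is an isomorphism onto $\Z/p\Z$. This proves the last assertion.
\end{proof}

\begin{prop}\label{prop_value}
We have $\beta(\Theta_D)=4h^2\log_1(u)^2$.
\end{prop}

\begin{proof}
Let $\zeta_D=e^{2i\pi/D}$. With $a$ running over $(\Z/D\Z)^\times$, put
$$\varepsilon=\prod_a(1-\zeta_D^a)^{\chi(a)}\in K^\times,\qquad w=\prod_a(1-\zeta\zeta_D^a)^{\chi(a)}\in(FK)^\times .$$
Dirichlet's class number formula says that $\varepsilon=u^{-2h}$. Since $\alpha(\frac aD)$ does not depend on $a$, we have $\beta(\Theta_D)=\lambda(s)$, where
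$$s=\sum_a\chi(a)S(a,D)=\Tr_{x\in\mu_D'}\Big\langle1-x,\ \prod_a(1-\zeta x^a)^{\chi(a)}\Big\rangle .$$
As $\chi$ is primitive, the second entry is $1$ unless $x$ has order exactly $D$. The remaining $x$ form a single $G_F$-orbit. By the projection formula,
$$s=\Norm_{F(\zeta_D)/F}\langle1-\zeta_D,w\rangle=\Norm_{FK/F}\langle\nu,w\rangle,\qquad\nu=\prod_{\chi(a)=1}(1-\zeta_D^a).$$
The non-trivial automorphism of $FK/F$ sends $\nu$ to $\nu/\varepsilon$ and $w$ to $w^{-1}$. So $s$ is also the norm of $\langle\varepsilon/\nu,w\rangle$, and
$$s=\tfrac12\Norm_{FK/F}\langle\varepsilon,w\rangle .$$

Let $\sigma$ act on $FK$ trivially on $K$. The identity $\prod_{k=1}^{N-1}(1-\zeta^kX)=(1-X^N)/(1-X)$ gives $\Norm_{FK/K}(w)=\varepsilon^{\chi(N)-1}=1$. By Hilbert 90, we have $w=\sigma(y)/y$ for some $y\in(FK)^\times$. Thus $s=\frac12(\sigma-1)\Norm_{FK/F}\langle\varepsilon,y\rangle$. Lemma \ref{lem_lambda} and (K2) now give
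$$\lambda(s)=\tfrac12\partial\langle\varepsilon,y\rangle=\tfrac12\sum_{i=1}^2v_i(y)\log_i(\varepsilon),$$
where $v_i$ is the place of $FK$ above $\fN_i$.

The place $v_i$ is totally ramified over $K$, with uniformizer $1-\zeta$. Hence $\sigma(y)/y\equiv g^{v_i(y)}$ modulo $v_i$. On the other hand $w\equiv\varepsilon$ modulo $v_i$, because $\zeta\equiv1$. So $v_i(y)=\log_i(\varepsilon)$ in $\Z/p\Z$. Since $\log_i(\varepsilon)=\pm2h\log_1(u)$, the proposition follows.
\end{proof}

Together with (\ref{eq_trivial}), Propositions \ref{prop_beta} and \ref{prop_value} show that conditions (1) and (2) of Theorem \ref{main_bis} are equivalent.

\begin{rem}
To check the constant, take $N=11$, $p=5$, $g=2$ and $D=12$. The Manin relations give $\Theta_{12}=-5\{0,\frac12\}=\eta_2\{0,\frac12\}$, so $\beta(\Theta_{12})=1$ by (\ref{eq_higher}). On the other side, $h=1$ and $u=2+\sqrt3\equiv2^7$ modulo a prime above $11$, and indeed $4\cdot7^2\equiv1$ modulo $5$.
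\end{rem}

\section{Selmer group computation}\label{sec_selmer}

We now prove that conditions (2) and (3) of Theorem \ref{main_bis} are equivalent, and we deduce Theorem \ref{main}. In this section $J=J_0(N)$, and an exponent $-$ denotes the part on which $\Gal(K/\Q)$ acts through $\chi$.

\subsection{Background on $J[\fP]$}
We need two more facts from \cite{Mazur77}.
\begin{itemize}
\item[(M3)] We have $J[\fP]=C\oplus\Sigma$, where $C\simeq\Z/p\Z$ and $\Sigma\simeq\mu_p$ are the $p$-parts of the cuspidal and Shimura subgroups \cite[II.11.6, II.16.4]{Mazur77}.
\item[(M4)] The variety $J$ has good reduction outside $N$. At $N$ its reduction is purely toric, and the torus splits over $\mathbf{F}_{N^2}$. The specialization map from $\Sigma$ to the group of components at $N$ is injective (\cite[Appendix and II.11.9]{Mazur77}; see also \cite{dS}).
\end{itemize}
For a field $E\supset\Q$, we use (M3) and Kummer theory to write the elements of $H^1(E,J[\fP])$ as pairs
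$$(x,y)\in\Hom(G_E,\Z/p\Z)\oplus E^\times/(E^\times)^p .$$

\subsection{Reduction to $J[\fP]$}
Let
$$\cS=\Ker\Big(H^1(K,J[\fP])^-\longrightarrow\prod_vH^1(K_v,J)\Big).$$
The infinite places impose no condition, since $p$ is odd.

\begin{lem}\label{lem_reduction}
The following are equivalent.
\begin{itemize}
\item[(a)] $\cS\neq0$.
\item[(b)] $\Sel_p(\Jt_D/\Q)_{\fP}\neq0$.
\item[(c)] $\Jt_D(\Q)$ has positive rank or $\Sh(\Jt_D/\Q)_{\fP}\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
Some $t\in\T\setminus\fP$ kills $\gamma_{\fP}$. It induces a map $\Jt\to J$ whose composites with the projection $J\to\Jt$ are both equal to $t$. Hence the projection is an isomorphism on the $\fP$-parts of the $p$-torsion and of the $p$-Selmer groups. As $p$ is odd, restriction to $K$ then gives
$$\Sel_p(\Jt_D/\Q)_{\fP}\simeq\Sel_p(J/K)^-_{\fP}.$$

Let $V=J[p]_{\fP}$. By (M1), $\eta$ is nilpotent on $V$, with kernel $J[\fP]$. So every constituent of the $G_{\Q}$-module $V$ is $\Z/p\Z$ or $\mu_p$. Since $\chi$ is even and non-trivial, $H^0(K,V')^-=0$ for every subquotient $V'$ of $V$. Taking $V'=\eta V$ and $V'=V/\eta V$, we see that $H^1(K,J[\fP])^-$ is the kernel of $\eta$ on $H^1(K,V)^-$. Thus $\cS$ is the kernel of the nilpotent operator $\eta$ on $\Sel_p(J/K)^-_{\fP}$, and (a) is equivalent to (b).

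Put $A=\Jt_D$. Taking $V'=V$ shows that $A(\Q)$ has no $\fP$-torsion, so $A(\Q)_{\fP}=0$ if $A(\Q)$ is finite. By (M1), $\T/\gamma_{\fP}$ is an order in a number field. If $A(\Q)$ is infinite, it is a faithful finitely generated module over this order, so $A(\Q)_{\fP}\neq0$. The equivalence of (b) and (c) now follows from Nakayama's lemma and the exact sequence
$$0\to A(\Q)_{\fP}/pA(\Q)_{\fP}\to\Sel_p(A/\Q)_{\fP}\to\Sh(A/\Q)_{\fP}[p]\to0 .$$
\end{proof}

\subsection{Computation of the Selmer group}

\begin{lem}\label{lem_local}
Let $v$ be a finite place of $K$, and let $L_v$ be the kernel of $H^1(K_v,J[\fP])\to H^1(K_v,J)$.
\begin{itemize}
\item[(i)] If $v\nmid N$, then $(x,y)\in L_v$ if and only if $x$ is unramified and $p\mid v(y)$.
\item[(ii)] If $v\mid N$, then $(0,y)\in L_v$ if and only if $y$ is trivial.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\mathcal{J}$ be the abelian scheme over $\Z[\frac1N]$ extending $J$. The endomorphism $\eta$ is an isogeny, because $2\sqrt{\ell_0}<\ell_0+1$. We have $\mathcal{J}(\cO_v)=J(K_v)$, and $H^1(\cO_v,\mathcal{J})=0$ by Lang's theorem. Hence the kernel of $H^1(K_v,J[\eta])\to H^1(K_v,J)$ is the image of $H^1_{\mathrm{fppf}}(\cO_v,\mathcal{J}[\eta])$.

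The $\fP$-primary direct factor of $\mathcal{J}[\eta]$ is a finite flat model of $J[\fP]$ over $\Z[\frac1N]$. Such a model is unique since $p>2$ \cite[Th\'eor\`eme 3.3.3]{Raynaud}, so it is $\Z/p\Z\times\mu_p$. Its flat cohomology over $\cO_v$ consists of the pairs described in (i).

(ii) Here $K_v=\Q_N$ contains $\mu_p$, so $y$ may be viewed as a homomorphism $G_{\Q_N}\to\Sigma$. Let $k$ be the unramified quadratic extension of $\Q_N$, and let $\delta=\dim J$. By (M4) we have a rigid uniformization $J(\overline k)=(\overline k^\times)^\delta/Y$, for a lattice $Y\subset(k^\times)^\delta$. The valuation induces a $G_k$-invariant homomorphism
$$\val:J(\overline k)\to\Q^\delta/\val(Y).$$
On $J(k)$ it is the specialization map to the group of components $\Z^\delta/\val(Y)$ (see \cite{BX}). So $\val$ is injective on $\Sigma$.

If $(0,y)\in L_v$, there is $P\in J(\overline k)$ with $y(\tau)=\tau P-P$ for all $\tau$. For $\tau\in G_k$ we get $\val(y(\tau))=0$, hence $y(\tau)=0$. Since $[k:\Q_N]$ is prime to $p$, $y$ is trivial.
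\end{proof}

\begin{prop}\label{prop_selmer}
We have $\cS\neq0$ if and only if $h\cdot\log_1(u)=0$.
\end{prop}

\begin{proof}
Let $U\subset K^\times/(K^\times)^p$ consist of the classes whose valuations are all divisible by $p$. The exact sequence
$$0\to\cO_K^\times/(\cO_K^\times)^p\to U\to\Pic(\cO_K)[p]\to0$$
shows that $U=U^-$. Choosing representatives prime to $\fN_1$ defines a linear form $\log_1:U\to\Z/p\Z$. Its kernel $U_0$ consists of the classes which are locally trivial at $\fN_1$, and hence also at $\fN_2$. By Lemma \ref{lem_local},
\begin{equation}\label{eq_U0}
(0,y)\in\cS\iff y\in U_0 .
\end{equation}
If $p\mid h$ then $\dim U\geq2$, and otherwise $U$ is spanned by $u$. So $U_0\neq0$ exactly when $h\cdot\log_1(u)=0$. In that case $\cS\neq0$.

Suppose now that $h\cdot\log_1(u)\neq0$, and let $(x,y)\in\cS$. The character $x$ is unramified outside $N$ and tame at $N$, so it is a character of the ray class group of $K$ modulo $N$. Its pullback to $(\cO_K/N\cO_K)^\times$ lies in the minus part, and is therefore $k(\log_1-\log_2)$ for some $k\in\Z/p\Z$. This pullback kills $u$, so $2k\log_1(u)=0$ and $k=0$. Thus $x$ factors through $\Pic(\cO_K)$, and $x=0$ because $p\nmid h$. By (\ref{eq_U0}), $y$ lies in $U_0$, which is trivial. Hence $\cS=0$.
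\end{proof}

Lemma \ref{lem_reduction} and Proposition \ref{prop_selmer} give the equivalence of (2) and (3), which completes the proof of Theorem \ref{main_bis}. Theorem \ref{main} follows from Theorem \ref{main_bis}, from (\ref{eq_trivial}), and from the equivalence of (b) and (c) in Lemma \ref{lem_reduction}.

\end{document}
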